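\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\gin}{\gamma^{\rm in}}
\newcommand{\gout}{\gamma^{\rm out}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Sharp iteration counts for Despr\'es' method]{Sharp high-frequency iteration counts for Despr\'es' domain-decomposition method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a convergence theory, explicit in the wavenumber $k$ and valid for any number of subdomains, for the non-overlapping Schwarz method with impedance transmission conditions (Despr\'es' method) applied to the Helmholtz equation with a smooth nontrapping wave speed. Cross points are allowed, and neither absorption nor a coarse space is used. The theory rests on an inequality for the impedance-to-impedance map whose constant is independent of $k$ and of the number of subdomains. It implies that the mean of the first $n$ iterates has error at most $Cn^{-1/2}$ times the initial error on the interfaces. For constant wave speed and a checkerboard of side $H$, the worst-case number of iterations needed to reach a fixed accuracy has exact order $H^{-1}+k^{1/2}$. Restarting on randomly translated checkerboards removes the second term and gives geometric convergence at a $k$-independent rate. For finite elements with $h^2k^3$ small and constant wave speed, GMRES on the interface system needs $O(H^{-1}+(kh)^{-1})$ iterations per digit.
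\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and outline}

Many domain-decomposition (DD) methods for the Helmholtz equation descend from the method of Despr\'es \cite{De91,BD97}, the wave analogue of the method of Lions \cite{Li90}. The domain is cut into non-overlapping pieces, an impedance problem is solved on each piece, and neighbours exchange impedance traces. An energy argument shows that this process converges for each fixed wavenumber $k$. It does not say how many iterations are needed when $k$ is large, which is when DD is needed most.

Lafontaine and Spence \cite[\S1.1]{LS23} singled out this gap: no practical DD method had a convergence theory that was explicit in $k$ and valid as $k\to\infty$. Their bounds on impedance-to-impedance maps, combined with \cite{GGGLS22}, give such a theory for the overlapping variant of Despr\'es' method with two subdomains, large overlap, and an idealised outer boundary condition. When the impedance conditions are replaced by perfectly matched layers (PMLs), \cite{GGGLS24} treats smooth nontrapping wave speeds, with the decomposition held fixed as $k\to\infty$. For subdomains that shrink as $k$ grows, \cite{XYGGZ26} gives conditional results and numerical evidence for the same PML method.

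The present paper solves the problem for Despr\'es' original transmission conditions. It covers two and three dimensions, smooth nontrapping wave speeds, partitions with cross points, and subdomains as small as the wavelength. For the standard model problem the resulting iteration count is sharp.

In \S\ref{s:def} we define the method. The main results are stated in \S\S\ref{s:unif}--\ref{s:fem}, and \S\ref{s:impl} discusses their consequences, their limits, and related work. In \S\ref{s:local} we prove three estimates at the scale of the wavelength. The main results are proved in \S\S\ref{s:gen}--\ref{s:femproof}, and the basic wellposedness facts in \S\ref{s:wp}.

\subsection{Definition of the method and of the impedance-to-impedance map}\label{s:def}

Let $d\in\{2,3\}$, and let $c\in C^\infty(\R^d)$ be positive and equal to one outside a compact set. We assume throughout that $c$ is \emph{nontrapping}: with $p(x,\xi):=|\xi|^2-c(x)^{-2}$, for every $R>0$ there is $t_R>0$ such that each Hamiltonian trajectory in $\{p=0\}$ that starts in $\{|x|\le R\}$ lies in $\{|x|>R\}$ at all times $t\ge t_R$. Let
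\[
\hbar:=k^{-1},\qquad P:=-\hbar^2\Delta-c^{-2},\qquad \gin v:=v+i\hbar\partial_\nu v,\qquad \gout v:=v-i\hbar\partial_\nu v,
\]
where $\nu$ is the outward normal of the domain on which $v$ is defined. Given $f\in L^2(\Omega)$ and $g_\partial\in L^2(\partial\Omega)$, we consider the interior impedance problem
\begin{equation}\label{e:bvp}
Pu=\hbar f\ \text{ in }\Omega,\qquad \gin u=g_\partial\ \text{ on }\partial\Omega .
\end{equation}
Errors are measured in the norm $\|v\|_{H^1_k}^2:=\|v\|_{L^2(\Omega)}^2+\|\hbar\nabla v\|^2_{L^2(\Omega)}$, with the gradient taken subdomain by subdomain. The factor $\hbar$ in \eqref{e:bvp} makes $\|f\|_{L^2}$ the natural size of $u$; see \eqref{e:res}.

\begin{definition}[Admissible partition]\label{d:adm}
A bounded Lipschitz domain $D$ is \emph{$k$-regular} if every point of $\partial D$ lies on the boundary of an open ball of radius $k^{-1/2}$ that does not meet $D$. Fix $R_0,M>0$. Disjoint domains $\Omega_1,\dots,\Omega_N$ with $\overline\Omega=\bigcup_j\overline{\Omega_j}\subset B(0,R_0)$ form an \emph{admissible partition} if $\Omega$ and all the $\Omega_j$ are $k$-regular, and every ball of radius $k^{-1}$ meets at most $M$ of the $\Omega_j$.
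\end{definition}

Every bounded convex domain is $k$-regular, and so is any fixed bounded $C^{1,1}$ domain once $k$ is large. Strips, checkerboards, Voronoi cells and simplices are therefore all allowed. The partition may depend on $k$, and no shape regularity is required.

Let $\Gamma_j:=\partial\Omega_j\setminus\partial\Omega$, $\Gamma_{j\ell}:=\Gamma_j\cap\Gamma_\ell$ for $j\neq \ell$, and $\Sigma:=\bigcup_j\Gamma_j$. Interface data belong to the Hilbert space $\cG:=\bigoplus_jL^2(\Gamma_j)$. Starting from $g^0\in\cG$, Despr\'es' method computes $u^n=(u^n_j)_j$ for $n\geq 1$ by solving, in parallel,
\begin{equation}\label{e:local}
Pu_j^n=\hbar f\ \text{ in }\Omega_j,\qquad \gin u^n_j=g_j^{n-1}\ \text{ on }\Gamma_j,\qquad \gin u_j^n=g_\partial\ \text{ on }\partial\Omega_j\cap\partial\Omega,
\end{equation}
and then sets
\begin{equation}\label{e:exch}
g_j^n:=\gout u^n_\ell\quad\text{on }\Gamma_{j\ell}.
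\end{equation}
The \emph{relaxed} method \cite{CGJ00}, with parameter $\theta\in(0,1)$, replaces \eqref{e:exch} by $g_j^n:=(1-\theta)g_j^{n-1}+\theta\gout u_\ell^n$.

For $e\in\cG$, let $w=Ee$ be the solution of \eqref{e:local} with interface data $e$ and with $f=0$, $g_\partial=0$. The \emph{impedance-to-impedance map} of the partition is the operator $T:\cG\to\cG$ defined by
\[
(Te)_j:=\gout w_\ell\quad\text{on }\Gamma_{j\ell}.
\]
For a piecewise function $w=(w_j)_j$ we define the jumps $[w]:=w_j-w_\ell$ and $[\hbar\partial_\nu w]:=\hbar\partial_\nu w_j+\hbar\partial_\nu w_\ell$ on $\Gamma_{j\ell}$, $j<\ell$, and we set
\[
J(w)^2:=\int_\Sigma\big(|[w]|^2+|[\hbar\partial_\nu w]|^2\big),\qquad
G(w)^2:=\sum_j\int_{\partial\Omega_j}\big(|w_j|^2+|\hbar\partial_\nu w_j|^2\big).
\]
The next lemma is classical; its proof is recalled in \S\ref{s:wp}.

\begin{lem}\label{l:basic}
The problems \eqref{e:bvp} and \eqref{e:local} are uniquely solvable, and $g^*:=(\gin (u|_{\Omega_j}))_j$ belongs to $\cG$. With $e^0:=g^*-g^0$, the iterates of \eqref{e:local}--\eqref{e:exch} satisfy $u-u^n=ET^{n-1}e^0$. The relaxed iterates satisfy the same identity with $T$ replaced by $T_\theta:=(1-\theta)I+\theta T$. For all $e\in\cG$,
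\begin{equation}\label{e:iso}
\|Te\|_\cG\le\|e\|_\cG=G(Ee),\qquad \|(I-T)e\|_\cG=\sqrt2\,J(Ee).
\end{equation}
\end{lem}

\subsection{A $k$-uniform bound and $k$-uniform convergence}\label{s:unif}

\begin{theorem}[Bound on the impedance-to-impedance map]\label{t:key}
There exist $C_1,k_0>0$, depending only on $d$, $c$, $R_0$ and $M$, such that, for all $k\ge k_0$, all admissible partitions and all $e\in\cG$,
\begin{equation}\label{e:key}
\|Ee\|_{H^1_k}^2\le C_1\,\|e\|_\cG\,\|(I-T)e\|_\cG .
\end{equation}
\end{theorem}

\begin{theorem}[Convergence]\label{t:conv}
In the setting of Theorem \ref{t:key}, for all $f$, $g_\partial$, $g^0$ and $n\ge1$, the mean $\bar u^n:=n^{-1}(u^1+\dots+u^n)$ of the iterates of Despr\'es' method satisfies
\begin{equation}\label{e:mean}
\|u-\bar u^n\|_{H^1_k}^2\le\frac{2C_1}{n}\,\|g^*-g^0\|_\cG^2 .
\end{equation}
The iterates of the relaxed method satisfy, without any averaging,
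\begin{equation}\label{e:relax}
\|u-u^n\|_{H^1_k}^2\le\frac{C_1}{\sqrt{\theta(1-\theta)n}}\,\|g^*-g^0\|_\cG^2 .
\end{equation}
\end{theorem}

Since $u$ has no jumps,
\begin{equation}\label{e:gstar}
\|g^*\|_\cG^2=2\int_\Sigma\big(|u|^2+|\hbar\partial_\nu u|^2\big).
\end{equation}
Suppose that $u$ and $\hbar\nabla u$ are bounded, as for a plane wave, and that $g^0=0$. Then \eqref{e:mean} shows that a fixed accuracy is reached in a number of iterations proportional to the total area of the interfaces, whatever the value of $k$.

\subsubsection*{The heuristic behind Theorem \ref{t:key}}
In a nontrapping medium, a Morawetz identity bounds the energy of $w=Ee$ by a sum of fluxes through the subdomain boundaries. These fluxes are quadratic in the Cauchy data. The two contributions from one interface therefore cancel up to a product of a jump and a trace, which suggests the bound $J(w)G(w)$. The difficulty is that the classical identity contains tangential derivatives of $[w]$, over which the iteration gives no control. We use instead a multiplier that smooths at the scale of the wavelength. The price is that the traces of $w$ are replaced by the mass of $w$ within a few wavelengths of $\Sigma$. A Hardy-type inequality (Lemma \ref{l:hardy}) bounds this mass by the Cauchy data with no loss in $k$, even for glancing waves and at cross points.

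\subsection{Upper and lower bounds on the number of iterations}\label{s:count}

By a \emph{checkerboard} we mean the partition of $\Omega=(0,1)^d$ into cubes of side $H$, where $H^{-1}$ is an integer and $2\le H^{-1}\le k$. It is admissible with $M=3^d$. Let
\[
\kappa:=k^{1/2}\ \text{ if }c\equiv1,\qquad \kappa:=k^{2/3}\ \text{ otherwise}.
\]

\begin{theorem}[Worst-case iteration count]\label{t:sharp}
There exist $C,k_0,\tau_0>0$, depending only on $d$ and $c$, such that the following holds for all $k\ge k_0$ and all checkerboards, with $g_\partial=0$ and $g^0=0$.
\begin{enumerate}
\item For all $f\in L^2(\Omega)$ and $\tau>0$,
\[
n\ge C\tau^{-2}\big(H^{-1}+\kappa\big)\quad\Longrightarrow\quad\|u-\bar u^n\|_{H^1_k}\le\tau\|f\|_{L^2}.
\]
\item If $c\equiv1$, then there is $f\ne0$ such that, for every convex combination $\widetilde u$ of $u^1,\dots,u^n$,
\[
n\le\tau_0\big(H^{-1}+k^{1/2}\big)\quad\Longrightarrow\quad\|u-\widetilde u\|_{L^2}\ge\tau_0\|f\|_{L^2}.
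\]
\end{enumerate}
\end{theorem}

Part (2) covers the plain iterates, their mean, and the relaxed iterates for every $\theta$. Together with \eqref{e:gbound} below, and with $H=1/2$, it also shows that the factor $n^{-1}$ in \eqref{e:mean} cannot be improved uniformly in $k$.

\subsubsection*{The heuristic behind Theorem \ref{t:sharp}}
Information crosses one subdomain per iteration, which accounts for $H^{-1}$. A ray meeting an interface at angle $\vartheta$ to the normal is reflected by the impedance condition with coefficient $(1-\cos\vartheta)/(1+\cos\vartheta)$; this is the quantity in \cite[Theorem 1.1]{LS23}. Removing the spurious reflection takes about $1/\cos\vartheta$ iterations. The narrowest beam that can follow an interface over a unit distance has width $k^{-1/2}$. By the uncertainty principle it has $\cos\vartheta\sim k^{-1/2}$, which accounts for $k^{1/2}$.

\subsection{Geometric convergence on translated checkerboards}\label{s:shift}

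The term $\kappa$ disappears if the interfaces are moved occasionally. Let $\Omega$ be convex and $H\ge k^{-1}$. For $s\in[0,H)^d$, the grid of cubes with vertices $s+H\mathbb Z^d$ cuts $\Omega$ into an admissible partition with $M=3^d$. Given a piecewise-$H^1$ approximation $U$ of $u$, one \emph{cycle} consists of the following steps. Draw $s$ uniformly at random, let $g^0$ be the traces $\gin U$ on the new interfaces, perform $n$ steps of \eqref{e:local}--\eqref{e:exch}, and return $\bar u^n$.

\begin{theorem}[A $k$-independent rate for all data]\label{t:shift}
Let $k\ge k_0$ and $n\ge16dC_1H^{-1}$, with $C_1,k_0$ as in Theorem \ref{t:key}. Let $U^m$ be the result of $m$ cycles with independent translations, started from $U^0\in H^1(\Omega)$. Then, for all $f$ and $g_\partial$,
\[
\mathbb E\,\|u-U^m\|_{H^1_k}^2\le4^{-m}\|u-U^0\|_{H^1_k}^2 .
\]
\end{theorem}

Thus $O(H^{-1}\log(1/\tau))$ iterations reduce the root-mean-square error by a factor $\tau$, for every nontrapping $c$ and independently of $k$.

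\subsection{The finite-element method and GMRES}\label{s:fem}

Consider a checkerboard, together with a shape-regular, quasi-uniform simplicial mesh of width $h$ that resolves it. Let $V_h\subset H^1(\Omega)$ be the Lagrange space of any fixed degree, and let $W_h:=\bigoplus_jV_h|_{\Omega_j}$. For piecewise-$H^1$ functions let
\[
a(w,\phi):=\sum_j\int_{\Omega_j}\big(\hbar^2\nabla w\cdot\nabla\overline\phi-c^{-2}w\overline\phi\big)-i\hbar\int_{\partial\Omega}w\overline\phi,\qquad
L(\phi):=\hbar\int_\Omega f\overline\phi-i\hbar\int_{\partial\Omega}g_\partial\overline\phi .
\]
The Galerkin solution $u_h\in V_h$ satisfies $a(u_h,\phi)=L(\phi)$ for all $\phi\in V_h$.

Let $\cG_h\subset\cG$ consist of those $g$ for which each $g_j|_{\Gamma_{j\ell}}$ is the trace of a function in $V_h$. No continuity is imposed between different faces, as in the auxiliary-variable method of \cite{GS16}. Given $g\in\cG_h$, the discrete local solution $w\in W_h$ is defined by the decoupled problems
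\begin{equation}\label{e:dlocal}
a(w,\phi)=L(\phi)+i\hbar\sum_j\int_{\Gamma_j}(w_j-g_j)\overline{\phi_j}\qquad\text{for all }\phi\in W_h .
\end{equation}
The exchange \eqref{e:exch} replaces $g_j$ by $2w_\ell-g_\ell$ on $\Gamma_{j\ell}$. We write this affine map as $g\mapsto T_hg+b_h$. The \emph{interface system} is $(I-T_h)g=b_h$.

\begin{theorem}[The discrete interface system]\label{t:fem}
There exist $C,k_0,\sigma_0>0$, depending only on $d$, $c$, the degree and the mesh constants, such that the following holds if $k\ge k_0$ and $h^2k^3\le\sigma_0$. Let
\[
n_h:=H^{-1}+\kappa+(kh)^{-1}.
\]
\begin{enumerate}
\item The Galerkin problem and \eqref{e:dlocal} are uniquely solvable, the interface system is solvable, and
\[
\operatorname{dist}_\cG\big(e,\ker(I-T_h)\big)\le Cn_h\|(I-T_h)e\|_\cG\qquad\text{for all }e\in\cG_h .
\]
\item Apply GMRES, in the inner product of $\cG$, to the interface system with any initial guess. Then the residuals $r^n$ and the associated local solutions $w^n$ satisfy
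\[
\|r^n\|_\cG\le2^{\,1-n/(Cn_h)}\|r^0\|_\cG,\qquad \|u_h-w^n\|_{H^1_k}\le Cn_h^{1/2}\|r^n\|_\cG .
\]
\end{enumerate}
\end{theorem}

The condition on $h^2k^3$ is the usual one for controlling pollution with linear elements \cite{Wu14}. If $c\equiv1$ and $h\sim k^{-3/2}$, then $n_h\sim H^{-1}+k^{1/2}$, as in Theorem \ref{t:sharp}.

\section{Implications of the main results for domain decomposition}\label{s:impl}

\subsection{Three conclusions}\

\medskip
\emph{Conclusion 1: a $k$-uniform theory does not require any impedance-to-impedance map, or any composition of such maps, to have norm less than one.}
\medskip

The strategy of \cite{GGGLS22,LS23} is to prove that a power of the error-propagation operator is a contraction. Theorem \ref{t:conv} uses only $\|T\|\le1$ and \eqref{e:key}. The first fact makes the jumps small while the traces stay bounded, and the second converts this into a small error in the volume.

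\medskip
\emph{Conclusion 2: for small subdomains, impedance conditions already give an iteration count of the best possible order.}
\medskip

If $H\le\kappa^{-1}$, then Theorem \ref{t:sharp} gives $O(H^{-1})$ iterations for all $f$. The matching lower bound in \S\ref{s:lower} uses only that information crosses one subdomain per step. No other transmission condition can therefore improve this order in a parallel one-level iteration. In particular, $O(k^d)$ subdomains of size $k^{-1}$ require $O(k)$ iterations, which is the scaling observed for PMLs in \cite{XYGGZ26}.

\medskip
\emph{Conclusion 3: for large subdomains, the iteration count does grow with $k$, but only for solutions that concentrate on the interfaces.}
\medskip

This follows from Theorem \ref{t:sharp}, \eqref{e:mean} and \eqref{e:gstar}. The proof of Theorem \ref{t:shift} shows that a given solution can concentrate in this way for only a small proportion of the translates of a grid.

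\subsection{What is not proved}
The bound $\|T\|\le1$ is particular to non-overlapping partitions, so our results do not apply to the overlapping method or to Conjecture 1 of \cite{LS23}. Definition \ref{d:adm} excludes re-entrant corners, and we do not treat Dirichlet obstacles. We obtain no rate for the iteration with neither averaging nor relaxation. The $k^{1/2}$ lower bound is not claimed for general Krylov methods, and the exponent $2/3$ for variable $c$ is not claimed to be sharp.

\begin{rem}[Other literature on convergence rates]
For the discretised non-overlapping method, Claeys and Parolin \cite{CP22} bound the convergence factor in terms of the discrete inf-sup constant. At cross points they use a non-local exchange operator. Pechstein \cite{Pe23} gives a framework that includes local exchange. Non-local impedance operators give geometric convergence at fixed $k$ \cite{CJL20,Cl21}. Tuned transmission parameters are analysed in \cite{GMN02,CLX16}, and Fourier analysis of strip decompositions is reviewed in \cite{GZ22}.

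Other $k$-explicit results use absorption \cite{GSZ20}, a coarse space (see \cite{GST26} and its references), or PMLs with $c\equiv1$ \cite{CX13,LJ19}. For a fixed decomposition, the PML method of \cite{GGGLS24} reaches an error $O(k^{-\infty})$ in a fixed number of steps. By Theorem \ref{t:sharp}, Despr\'es' method does not.
\end{rem}

\begin{rem}[Sources of the techniques]
The closest relative of \eqref{e:key} is the duality estimate of Monk and Wang \cite{MW99}; see also \cite[\S1.3]{HMP16}. It bounds a piecewise solution by its jumps alone. The constant in any bound $\|w\|_{L^2}\le CJ(w)$ must grow with $k$, as \eqref{e:kink} shows, and the product form of \eqref{e:key} is what removes this growth.

Lemma \ref{l:comm} is a version of the multiplier and escape-function arguments of \cite{ML68,GM88}. For a single hypersurface, the exponents in $\kappa$ are those of the restriction estimates in \cite{BGT07} and \cite{Ta98}. Averaging over translated grids is a familiar device in approximation algorithms \cite{HM85}, and restarting an averaged iteration is familiar in optimisation \cite{AHLL23}. In \S\ref{s:femproof} we use the elliptic-projection argument of \cite{FW09,Wu14}, and we differentiate with respect to an absorption parameter in the spirit of \cite{Mo81}.
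\end{rem}

\section{Estimates at the scale of the wavelength}\label{s:local}

From now on $\hbar\le1$, and $A\lesssim B$ means $A\le CB$ with $C$ depending only on the fixed quantities named in the theorem being proved. Unlabelled norms are $L^2$ norms, or the norm of $\cG$ for interface data, and $(\cdot,\cdot)$ is the $L^2$ inner product. We write $U_r$ for the $r$-neighbourhood of a set $U$, and $\jp x:=(1+|x|^2)^{1/2}$. In the norm of $H^s_k$ each derivative is weighted by $\hbar$, and $\|F\|_{H^{-2}_k}:=\|(1-\hbar^2\Delta)^{-1}F\|_{L^2(\R^d)}$.

\subsection{A trace inequality}

\begin{lem}\label{l:trace}
If $D$ is $k$-regular and $\phi\in H^1(\R^d)$, then $\|\phi\|_{L^2(\partial D)}^2\lesssim\hbar^{-1}\|\phi\|^2_{H^1_k((\partial D)_\hbar)}$.
\end{lem}

\begin{proof}
For $x\in\partial D$, let $\omega(x)$ be the unit vector pointing to the centre of an exterior ball at $x$. These balls have radius at least $\hbar$. Hence, if $x,y\in\partial D$ and $|x-y|\le\hbar/2$, then
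\[
(y-x)\cdot\omega(x)\le|y-x|^2/(2\hbar)\le|y-x|/4 .
\]
If $\omega(x)$ and $\omega(y)$ are both within $1/4$ of a unit vector $\omega_0$, it follows that $|(y-x)\cdot\omega_0|\le|y-x|/2$. Thus the part of $\partial D$ in a ball of radius $\hbar/4$ lies in a bounded number of graphs with Lipschitz constant at most one. Cover $\partial D$ by such balls, centred on $\partial D$ and such that the doubled balls have bounded overlap. Then apply the scaled trace inequality for each graph in the doubled ball, and sum.
\end{proof}

\subsection{A Hardy-type inequality for the Helmholtz operator}

\begin{lem}\label{l:hardy}
Given $R\ge1$, there is $C$, depending only on $d$, $c$ and $R$, such that the following holds. If $D$ is $k$-regular and $v\in L^2(\R^d)$ vanishes outside $D$, then
\[
\|v\|_{L^2((\partial D)_{R\hbar})}\le C\big(\|Pv\|_{H^{-2}_k}+\hbar\|v\|\big),
\]
where $Pv$ is taken in the sense of distributions on $\R^d$.
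\end{lem}

\begin{proof}
After a dilation we may assume that $P=-\Delta-q$ with $q(x):=c(\hbar x)^{-2}$, that the layer has width $R$, and that the exterior balls have radius $\hbar^{-1/2}$. Note that $|\nabla q|\lesssim\hbar$. Let $F:=(1-\Delta)^{-1}Pv$. We show that, for every $y\in\partial D$,
\begin{equation}\label{e:hloc}
\|v\|_{L^2(B(y,R+1))}\lesssim\|\jp{x-y}^{-d}F\|+\hbar\|\jp{x-y}^{-d}v\| .
\end{equation}
The lemma follows by squaring \eqref{e:hloc} and summing over a maximal $1$-separated subset of $\partial D$. Indeed, the corresponding balls cover the layer, and $\sum_y\jp{x-y}^{-2d}\lesssim1$.

Choose coordinates $x=(x',x_d)$ in which $y=0$ and the exterior ball at $y$ has centre $(0,-\hbar^{-1/2})$. Then
\begin{equation}\label{e:ball}
x\in D\ \text{ and }\ x_d\le-1\quad\Longrightarrow\quad|x|^2\ge2\hbar^{-1/2}.
\end{equation}
Let $q_0:=q(0)$. We construct a rapidly decaying inverse of $-\Delta-q_0$, up to a remainder that only sees the region $\{x_d\le-1\}$.

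Let $\lambda:=q_0-|\xi'|^2$ and $s(t,\xi'):=\sin(t\sqrt\lambda)/\sqrt\lambda$; this is an entire function of $(t,\lambda)$. Let $\chi\in C^\infty(\R)$ equal one for $t\le R+2$ and zero for $t\ge R+3$. Then $\Phi:=-\mathbf 1_{t>0}\,\chi s$ satisfies
\[
(-\partial_t^2-\lambda)\Phi=\delta_0+r,\qquad r:=\chi''s+2\chi'\partial_ts .
\]
Let $\psi\in C_c^\infty(\R^{d-1})$ equal one for $|\xi'|^2\le1+\sup c^{-2}$. With hats denoting the Fourier transform in $t$, let
\[
m(\xi):=\psi(\xi')\widehat\Phi(\xi_d,\xi')+\frac{1-\psi(\xi')}{|\xi|^2-q_0},\qquad\text{so that}\qquad(|\xi|^2-q_0)\,m=1+\psi\widehat r .
\]
The function $\psi\widehat r$ is the Fourier transform of a Schwartz function $K$ supported in $\{x_d\ge R+2\}$. Since $\Phi$ has compact support in $t$, the function $m$ and all its derivatives are bounded. The same is then true of $\jp\xi^2m=1+\psi\widehat r+(1+q_0)m$. All these bounds are uniform in $y$.

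Let $\mathcal M$ be the Fourier multiplier with symbol $m$. Multiplication by $m$ or by $\jp\xi^2m$ is bounded on every Sobolev space in $\xi$. Hence $\mathcal M$ and $\mathcal M(1-\Delta)$ are bounded for the norm $\|\jp x^{-d-1}\cdot\|$. Now
\[
v=\mathcal M(1-\Delta)F+\mathcal M\big((q-q_0)v\big)-K*v .
\]
Since $|q-q_0|\lesssim\hbar|x|$, the first two terms satisfy \eqref{e:hloc}. For the third, suppose that $|x|\le R+1$, $z\in D$ and $K(x-z)\ne0$. Then $z_d\le-1$, and so $|z|^{-4}\le\hbar$ by \eqref{e:ball}. Therefore $|K(x-z)|\lesssim\hbar\jp z^{-2d}$, and the Cauchy--Schwarz inequality gives $|K*v(x)|\lesssim\hbar\|\jp z^{-d}v\|$.
\end{proof}

\subsection{A multiplier with short range}

\begin{lem}\label{l:comm}
There exist $R\ge2$ and self-adjoint operators $A=A(\hbar)$ on $L^2(\R^d)$, with range in $C_c^\infty(\R^d)$, such that
\begin{equation}\label{e:short}
\|Av\|_{H^2_k(U_\hbar)}\lesssim\|v\|_{L^2(U_{R\hbar})}\qquad\text{for all }U\subset\R^d\text{ and }v\in L^2(\R^d).
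\end{equation}
Moreover, if $\hbar$ is small enough and $v\in L^2(\R^d)$ is supported in $B(0,R_0)$, then
\begin{equation}\label{e:comm}
\|v\|^2\lesssim\hbar^{-1}|\langle Pv,Av\rangle|+\|Pv\|_{H^{-2}_k}^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $Z:=\{p=0,\ |x|\le R_0+1\}$. Let $\varphi_t$ be the Hamiltonian flow of $p$, and $\mathsf H_p$ its generator. Take $\chi\in C_c^\infty(B(0,R_0+2);[0,1])$ equal to one on $B(0,R_0+1)$. With $t_*:=2t_{R_0+2}$, let
\[
b_0:=-\int_0^{t_*}(1-t/t_*)\,\chi\circ\varphi_t\,dt .
\]
By the nontrapping condition, $\mathsf H_pb_0=\chi-t_*^{-1}\int_0^{t_*}\chi\circ\varphi_t\,dt\ge1/2$ on $Z$.

Multiply $b_0$ by a real, compactly supported cut-off equal to one near $Z$. Then multiply its Fourier transform in $\xi$ by a real even cut-off equal to one on a large ball. The second step changes the symbol by an arbitrarily small amount in $C^1$. We obtain a real Schwartz symbol $b$ with $\mathsf H_pb\ge1/4$ on $Z$. Its Weyl quantisation $A$ has kernel $\hbar^{-d}\check b\big((x+y)/2,(x-y)/\hbar\big)$ with $\check b\in C_c^\infty(\R^{2d})$. Schur's test gives \eqref{e:short}.

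Take $\chi_0\in C_c^\infty(B(0,R_0+1);[0,1])$ equal to one on $B(0,R_0)$. The function $p^2\jp\xi^{-4}+1-\chi_0$ is non-negative, vanishes only on a subset of $Z$, and is bounded away from zero outside a compact set. For large $C$, the symbol
\[
\mathsf H_pb+C\big(p^2\jp\xi^{-4}+1-\chi_0\big)
\]
is therefore bounded below by a positive constant, and it is bounded together with all its derivatives. The G\aa rding inequality and the composition formula \cite[Chapter 4]{Zw12} give, since $(1-\chi_0)v=0$,
\[
\|v\|^2\lesssim\hbar^{-1}\big|([P,A]v,v)\big|+\|Pv\|_{H^{-2}_k}^2+\hbar\|v\|^2 .
\]
Finally $|([P,A]v,v)|\le2|\langle Pv,Av\rangle|$, because $P$ and $A$ are symmetric.
\end{proof}

\section{Proof of the results for general partitions, i.e., Theorems \ref{t:key}, \ref{t:conv} and \ref{t:shift}}\label{s:gen}

\subsection{The energy of a piecewise solution}

\begin{prop}\label{p:main}
Let the partition be admissible and let $k$ be large enough. Suppose that $w_j\in H^1(\Omega_j)$, $\partial_\nu w_j\in L^2(\partial\Omega_j)$, $Pw_j=\hbar f$ in $\Omega_j$, and $\gin w_j=0$ on $\partial\Omega_j\cap\partial\Omega$. Then
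\[
\|w\|_{H^1_k}^2\lesssim J(w)\,G(w)+\|f\|^2 .
\]
\end{prop}

\begin{proof}
Write $J=J(w)$, $G=G(w)$, $B:=\|w\|_{L^2(\partial\Omega)}$ and $S:=\|w\|+\|f\|$. Note that $J\lesssim G$.

\emph{Step 1: the outer boundary and the gradient.} Since $\hbar\partial_\nu w=iw$ on $\partial\Omega$, Green's identity gives
\[
\|\hbar\nabla w\|^2-\|c^{-1}w\|^2-i\hbar B^2=\hbar(f,w)+\hbar\sum_{j<\ell}\int_{\Gamma_{j\ell}}\Big(\hbar\partial_\nu w_j\,\overline{[w]}+[\hbar\partial_\nu w]\,\overline{w_\ell}\Big).
\]
Taking imaginary and real parts, we find
\begin{equation}\label{e:green}
B^2\lesssim JG+\|f\|\|w\|,\qquad\|\hbar\nabla w\|^2\lesssim JG+S^2 .
\end{equation}

\emph{Step 2: the equation on $\R^d$.} Extend each $w_j$ by zero, so that $w=\sum_jw_j$. For $\phi\in H^2(\R^d)$,
\begin{equation}\label{e:distj}
\hbar^{-1}\langle Pw_j,\phi\rangle=\int_{\Omega_j}f\overline\phi+\int_{\partial\Omega_j}\big(\hbar\partial_\nu w_j\,\overline\phi-w_j\,\hbar\partial_\nu\overline\phi\big).
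\end{equation}
Sum over $j$, orienting $\Gamma_{j\ell}$, $j<\ell$, by the normal of $\Omega_j$. This gives
\begin{equation}\label{e:dist}
\hbar^{-1}\langle Pw,\phi\rangle=\int_\Omega f\overline\phi+\int_\Sigma\big([\hbar\partial_\nu w]\,\overline\phi-[w]\,\hbar\partial_\nu\overline\phi\big)+\int_{\partial\Omega}w\big(i\overline\phi-\hbar\partial_\nu\overline\phi\big).
\end{equation}
Let $X:=\bigcup_j\partial\Omega_j$. Every point lies in at most $M$ of the sets $(\partial\Omega_j)_\hbar$, so Lemma \ref{l:trace} also holds with $X$ in place of $\partial D$. Applying Lemma \ref{l:trace} to $\phi$ and $\hbar\nabla\phi$ in \eqref{e:distj} and \eqref{e:dist}, we obtain
\begin{equation}\label{e:neg}
\sum_j\|Pw_j\|^2_{H^{-2}_k}\lesssim\hbar G^2+\hbar^2\|f\|^2,\qquad\|Pw\|^2_{H^{-2}_k}\lesssim\hbar(J+B)^2+\hbar^2\|f\|^2 .
\end{equation}

\emph{Step 3: the mass near the boundaries.} Let $R$ be as in Lemma \ref{l:comm}. A point of $\Omega_j\cap X_{R\hbar}$ lies within $R\hbar$ of $\partial\Omega_j$. Apply Lemma \ref{l:hardy} first to each $w_j$ with $D=\Omega_j$, and then to $w$ with $D=\Omega$. By \eqref{e:neg},
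\begin{equation}\label{e:layer}
\hbar^{-1/2}\|w\|_{L^2(X_{R\hbar})}\lesssim G+\hbar^{1/2}S,\qquad\hbar^{-1/2}\|w\|_{L^2((\partial\Omega)_{R\hbar})}\lesssim J+B+\hbar^{1/2}S .
\end{equation}

\emph{Step 4: the multiplier.} Take $\phi=Aw$ in \eqref{e:dist}. By Lemma \ref{l:trace} and \eqref{e:short}, the $L^2$ norms of $\phi$ and $\hbar\nabla\phi$ on $\Sigma$ and on $\partial\Omega$ are bounded by the respective left-hand sides in \eqref{e:layer}. Hence
\[
\hbar^{-1}|\langle Pw,Aw\rangle|\lesssim\|f\|\|w\|+J\big(G+\hbar^{1/2}S\big)+B\big(J+B+\hbar^{1/2}S\big).
\]
Insert this and \eqref{e:neg} into \eqref{e:comm}, and use $J^2\lesssim JG$ and the first bound in \eqref{e:green}. The result is
\[
\|w\|^2\lesssim JG+\|f\|\|w\|+\hbar S^2 .
\]
For small $\hbar$ this gives $\|w\|^2\lesssim JG+\|f\|^2$. The second bound in \eqref{e:green} completes the proof.
\end{proof}

For the partition with a single subdomain, $J=0$. Proposition \ref{p:main} then gives the nontrapping bound
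\begin{equation}\label{e:res}
\|v\|_{H^1_k}\lesssim\hbar^{-1}\|Pv\|\qquad\text{if }v\in H^1(\Omega),\ Pv\in L^2(\Omega)\text{ and }\gin v=0\text{ on }\partial\Omega .
\end{equation}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{t:key}]
Apply Proposition \ref{p:main} to $w=Ee$ and use \eqref{e:iso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
By Lemma \ref{l:basic}, $u-\bar u^n=Ee$ with $e:=n^{-1}\sum_{m=0}^{n-1}T^me^0$. Since $\|T\|\le1$,
\[
\|e\|\le\|e^0\|,\qquad\|(I-T)e\|=n^{-1}\|e^0-T^ne^0\|\le2n^{-1}\|e^0\| .
\]
Thus \eqref{e:key} gives \eqref{e:mean}. For the relaxed method, every $x\in\cG$ satisfies
\[
\theta(1-\theta)\|(I-T)x\|^2=(1-\theta)\|x\|^2+\theta\|Tx\|^2-\|T_\theta x\|^2\le\|x\|^2-\|T_\theta x\|^2 .
\]
Sum this over $x=T_\theta^me^0$, $0\le m<n$. The terms on the left do not increase with $m$, because $T_\theta$ is a contraction that commutes with $I-T$. Hence $n\theta(1-\theta)\|(I-T)T_\theta^{n-1}e^0\|^2\le\|e^0\|^2$, and \eqref{e:key} gives \eqref{e:relax}.
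\end{proof}

\begin{proof}[Proof of Theorem \ref{t:shift}]
Fix $U$, and let $v:=u-U$. By Fubini's theorem, the restrictions of $U$ and of its piecewise gradient to the new interfaces $\Sigma(s)$ are square integrable for almost every $s$. As in \eqref{e:gstar},
\[
\mathbb E\|g^*-g^0\|^2=2\,\mathbb E\int_{\Sigma(s)}\big(|v|^2+|\hbar\partial_\nu v|^2\big)=\frac2H\big(d\|v\|^2+\|\hbar\nabla v\|^2\big)\le\frac{2d}H\|v\|_{H^1_k}^2 .
\]
By \eqref{e:mean}, one cycle multiplies the expected squared error by at most $4dC_1/(nH)\le1/4$. The result follows by conditioning on the earlier translations. (The iterates depend measurably on the translations, since they are limits of polynomial Galerkin approximations on the cells.)
\end{proof}

\section{Proof of the result for checkerboards, i.e., Theorem \ref{t:sharp}}\label{s:check}

In this section and the next, $\Omega=(0,1)^d$. Let $\mathcal D$ be the space of $v\in H^1(\Omega)$ with $Pv\in L^2(\Omega)$ and $\gin v=0$ on $\partial\Omega$. We have
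\begin{equation}\label{e:H2}
\|v\|_{H^2_k}\lesssim\|Pv\|+\|v\|\qquad\text{for all }v\in\mathcal D .
\end{equation}
To see this, take a real $\zeta\in C_c^\infty((-1,1))$ with $\zeta'(0)=1$, and multiply $v$ by
\[
\prod_{m=1}^d\exp\big(i\zeta(x_m/\hbar)+i\zeta((1-x_m)/\hbar)\big).
\]
The product satisfies a homogeneous Neumann condition. Its cosine expansion gives $\|v\|_{H^2_k}\lesssim\|Pv\|+\|v\|_{H^1_k}$, and Green's identity bounds the gradient.

\subsection{Restriction of a solution to the interfaces}

\begin{lem}\label{l:ode}
Let $\mathcal A$ be an operator on a Hilbert space $Y$ such that $-i\mathcal A$ is m-accretive. If $U\in H^2((-1,1);Y)\cap L^2((-1,1);\operatorname{Dom}\mathcal A)$, then, with an absolute constant,
\[
\|U(0)\|_Y^2\lesssim\int_{-1}^1\big(\|U\|_Y^2+\|U''+\mathcal AU\|_Y^2\big)\,dt .
\]
\end{lem}

\begin{proof}
By \cite[\S V.3.11]{Ka76}, the operator $I-i\mathcal A$ has an m-accretive square root whose numerical range lies in $\{|\arg z|\le\pi/4\}$ and whose inverse has norm at most one. Hence $Q:=e^{-i\pi/4}(I-i\mathcal A)^{1/2}$ is m-accretive, and
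\[
Q^2=-\mathcal A-i,\qquad\|Q^{-1}\|\le1,\qquad\|e^{-tQ}\|\le1\ \text{ for }t\ge0 .
\]
Let $\chi\in C_c^\infty((-1,1))$ equal one near zero, and let $W:=\chi U$. Then $-W''+Q^2W=F_0+F_1'$, where
\[
F_0:=-\chi(U''+\mathcal AU)+(\chi''-i\chi)U,\qquad F_1:=-2\chi'U .
\]
Integrating by parts on each half-line gives
\[
2W(0)=\int_\R Q^{-1}e^{-|t|Q}(F_0+F_1')\,dt=\int_\R e^{-|t|Q}\big(Q^{-1}F_0+\operatorname{sgn}(t)F_1\big)\,dt,
\]
and the result follows.
\end{proof}

\begin{lem}\label{l:restr}
For all $v\in\mathcal D$ and $\varepsilon\in[\hbar,1]$,
\[
\int_\Sigma\big(|v|^2+|\hbar\partial_\nu v|^2\big)\lesssim\big(H^{-1}+\kappa+k\varepsilon^{1/2}\big)\big(\|v\|^2+\varepsilon^{-2}\|Pv\|^2\big).
\]
\end{lem}

\begin{proof}
Define $\delta$ by $\delta^{-1}:=4(H^{-1}+\kappa+k\varepsilon^{1/2})$, so that $\hbar/12\le\delta\le H/4$. By symmetry it suffices to treat the interface planes $\{x_1=t_0\}$. Write $x=(x_1,y)$.

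Let $|t-t_0|\le\hbar/12$. On $Y:=L^2((0,1)^{d-1})$, let $\mathcal A:=\delta^2(\Delta_y+k^2c(t,y)^{-2})$, with the boundary condition $\hbar\partial_\nu\phi=i\phi$. Then $\operatorname{Im}(\mathcal A\phi,\phi)\ge0$ and $\mathcal A$ has compact resolvent, so $-i\mathcal A$ is m-accretive. By \eqref{e:H2}, Lemma \ref{l:ode} applies to $U(s):=v(t+\delta s,\cdot)$, and
\[
U''+\mathcal AU=-(k\delta)^2Pv+(k\delta)^2\big(c(t,y)^{-2}-c(t+\delta s,y)^{-2}\big)v .
\]
The coefficient of $v$ vanishes if $c\equiv1$. Otherwise it is $O(k^2\delta^3)$, which is bounded because $\delta\le k^{-2/3}$. Thus
\[
\|v(t,\cdot)\|_Y^2\lesssim\mathcal E(t_0):=\delta^{-1}\int_{|x_1-t_0|<2\delta}\big(|v|^2+(k\delta)^4|Pv|^2\big).
\]

Next let $\chi(x_1)$ be a cut-off at scale $\hbar$, equal to one near $t_0$ and supported in $|x_1-t_0|<\hbar/24$. Then $\chi v\in\mathcal D$. The trace inequality, \eqref{e:H2} and Caccioppoli's inequality (in which the boundary term is purely imaginary) give
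\[
\|\hbar\partial_{x_1}v(t_0,\cdot)\|_Y^2\lesssim\hbar^{-1}\|\chi v\|^2_{H^2_k}\lesssim\hbar^{-1}\int_{|x_1-t_0|<\hbar/12}\big(|v|^2+|Pv|^2\big)\lesssim\mathcal E(t_0).
\]
The last step uses the previous bound and $\delta\gtrsim\hbar$. Finally, sum over $t_0$. The slabs $|x_1-t_0|<2\delta$ are disjoint, and $(k\delta)^4\le\varepsilon^{-2}$.
\end{proof}

\subsection{The upper bound}
By \eqref{e:gstar}, \eqref{e:res}, and Lemma \ref{l:restr} with $\varepsilon=\hbar$,
\begin{equation}\label{e:gbound}
\|g^*\|^2\lesssim(H^{-1}+\kappa)\|f\|^2 .
\end{equation}
Part (1) of Theorem \ref{t:sharp} now follows from \eqref{e:mean}.

\subsection{The lower bound}\label{s:lower}
Let $c\equiv1$. We distinguish two cases.

\subsubsection*{The case $H<k^{-1/2}$}
If $\tau_0\le1/8$, then $nH\le1/4$. Let $f:=\rho(x)e^{ix_1/\hbar}$, where $\rho\in C_c^\infty((1/8,1/4)^d)$ is fixed with $\int\rho=1$. The iterate $u^1$ is supported in the cubes that meet $\operatorname{supp}f$, and each further step enlarges the support by one layer of cubes. Hence $u^1,\dots,u^n$ vanish in $\{x_1>1/2\}$.

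Let $z:=\chi_1(x_1)\chi_2(y)e^{ix_1/\hbar}$. Here $\chi_1$ is smooth, equal to one on $[0,1/2]$ and zero near $1$, and $\chi_2\in C_c^\infty((0,1)^{d-1})$ equals one on $[1/8,1/4]^{d-1}$. On $\partial\Omega$ we have $\hbar\partial_\nu\overline z=i\overline z$ and $\hbar\partial_\nu u=iu$. The boundary terms in Green's identity therefore cancel, and
\[
1=(f,z)=\hbar^{-1}(u,Pz)\lesssim\|u\|_{L^2(\{x_1>1/2\})}+\hbar\|u\| .
\]
By \eqref{e:res}, $\|u\|\lesssim1$. For large $k$ it follows that $\|u-\widetilde u\|\ge\|u\|_{L^2(\{x_1>1/2\})}\gtrsim\|f\|$.

\subsubsection*{The case $H\ge k^{-1/2}$}
Now $n\le2\tau_0\hbar^{-1/2}$. We first note that
\begin{equation}\label{e:Ebound}
\|Ee\|\lesssim H^{1/2}\|e\|\qquad\text{for all }e\in\cG .
\end{equation}
Indeed, dilate a subdomain to a unit cube, so that the wavenumber becomes $kH\ge k^{1/2}$. Extend the local solution by zero to the $3^d-1$ surrounding cubes, and apply Proposition \ref{p:main} together with $J\lesssim G$. Scaling back, summing, and using \eqref{e:iso} gives \eqref{e:Ebound}.

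Choose an interface plane $\{x_1=t_0\}$ with $t_0\in[1/3,2/3]$, and a real $\chi\in C_c^\infty((0,1)^{d-1})$ with $\|\chi\|=1$. For a profile $\varphi$ supported in $(-1,1)$, define the beam
\[
\mathcal B\varphi(x):=\hbar^{-1/4}\varphi\big((x_1-t_0)/\hbar^{1/2}\big)\,\chi(y)\,e^{ix_2/\hbar}.
\]
Wherever $\varphi$ is smooth,
\begin{equation}\label{e:beam}
P\mathcal B\varphi=-\hbar^{3/4}\big(\varphi''\chi+2i\varphi\,\partial_{x_2}\chi+\hbar\varphi\,\Delta_y\chi\big)e^{ix_2/\hbar}.
\end{equation}
Fix a real $\rho\in C_c^\infty((-1,1))$ equal to one near zero, and let $\eta\in(0,1)$ be a constant to be chosen. Let
\[
z:=\mathcal B\rho,\qquad v:=\mathcal B\varphi_\eta,\qquad\varphi_\eta(s):=\max(s,0)\,\rho(s/\eta).
\]
The function $v$ is smooth in each subdomain. We define $f:=\hbar^{-1}Pv$ subdomain by subdomain, so that $\|f\|\lesssim\eta^{-1/2}$ by \eqref{e:beam}.

The only jump of $v$ is $[\hbar\partial_\nu v]=-\hbar^{1/4}\chi e^{ix_2/\hbar}$ on $\{x_1=t_0\}$. Let $g_v\in\cG$ be the traces $\gin v$. Since $H\ge\hbar^{1/2}$, the support of $v$ meets no other interface plane parallel to $\{x_1=t_0\}$. Each of the $O(H^{-1})$ remaining planes contributes $O(\|\varphi_\eta\|^2)$ to $\|g_v\|^2$. Hence
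\begin{equation}\label{e:gv}
\|g_v\|^2\lesssim\hbar^{1/2}+\eta^3H^{-1}.
\end{equation}
Let $e:=g^*-g_v$, so that $w:=u-v=Ee$. Apply \eqref{e:dist} to $w$, which has no source term, with $\phi=z$. This gives $\hbar^{-1}(w,Pz)=\|\chi\|^2=1$. Since $\|Pz\|\lesssim\hbar$ by \eqref{e:beam},
\begin{equation}\label{e:kink}
\|w\|\ge c_1,\qquad\|(I-T)e\|=\sqrt2\,J(w)=\sqrt2\,\hbar^{1/4},
\end{equation}
where $c_1>0$ does not depend on $\eta$.

Write $\widetilde u=\sum_{m=0}^{n-1}\theta_mu^{m+1}$ with $\theta_m\ge0$ and $\sum\theta_m=1$, and let $S:=\sum\theta_mT^m$. Then $\|S\|\le1$, and
\[
u-\widetilde u=ESg^*=w+ESg_v-E(I-S)e .
\]
By \eqref{e:Ebound} and \eqref{e:gv}, $\|ESg_v\|\lesssim\hbar^{1/4}+\eta^{3/2}$. Next, $I-T^m=(I+\dots+T^{m-1})(I-T)$, so \eqref{e:kink} gives
\[
\|(I-S)e\|\lesssim n\hbar^{1/4},\qquad\|(I-T)(I-S)e\|\lesssim\hbar^{1/4}.
\]
By Theorem \ref{t:key}, $\|E(I-S)e\|^2\lesssim n\hbar^{1/2}\le2\tau_0$. Altogether,
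\[
\|u-\widetilde u\|\ge c_1-C\big(\hbar^{1/4}+\eta^{3/2}+\tau_0^{1/2}\big).
\]
Fix $\eta$ small, and then take $\tau_0$ small and $k_0$ large. We obtain $\|u-\widetilde u\|\ge c_1/2\ge\tau_0\|f\|$, which completes the proof of Theorem \ref{t:sharp}. \qed

\section{Proof of the finite-element result, i.e., Theorem \ref{t:fem}}\label{s:femproof}

We take $\sigma_0\le1$, so that $h\le\hbar$. For $\phi\in W_h$, let $\phi^\perp$ be $\phi$ minus the element of $V_h$ obtained by averaging, at each node, the values of $\phi$ from the subdomains containing that node. The cubes containing a node are connected through faces containing it. Equivalence of norms on each element therefore gives, as in \cite{KP03},
\begin{equation}\label{e:oswald}
\|\phi^\perp\|^2+h^2\|\nabla\phi^\perp\|^2+h\sum_j\|\phi_j^\perp\|^2_{L^2(\partial\Omega_j)}\lesssim h\,\|[\phi]\|_\Sigma^2,
\end{equation}
where $\|\cdot\|_\Sigma$ is the $L^2(\Sigma)$ norm. In particular $\|\phi^\perp\|_{H^1_k}\lesssim\hbar h^{-1/2}\|[\phi]\|_\Sigma$.

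We measure the discrete Cauchy data of a piecewise-$H^1$ function by the seminorm
\[
\tn w:=\Big(\sum_j\|w_j\|_{L^2(\Gamma_j)}^2\Big)^{1/2}+\sup_{\phi\in W_h\setminus V_h}\frac{|a(w,\phi^\perp)|}{\hbar\,\|[\phi]\|_\Sigma}.
\]
On a cube of side $H\ge\hbar$ we have $\|w_j\|^2_{L^2(\partial\Omega_j)}\lesssim\hbar^{-1}\|w_j\|^2_{H^1_k(\Omega_j)}$. Hence $a$ is uniformly bounded in the $H^1_k$ norm, and
\begin{equation}\label{e:crude}
\tn w\lesssim h^{-1/2}\|w\|_{H^1_k}.
\end{equation}

\subsection{The discrete problem with absorption}
For $\varepsilon\in[0,1]$ let
\[
a_\varepsilon(w,\phi):=a(w,\phi)-i\varepsilon(w,\phi),\qquad\varepsilon_+:=\max(\varepsilon,\hbar),\qquad
\Lambda(\varepsilon)^2:=\frac{H^{-1}+\kappa+k\varepsilon_+^{1/2}}{\varepsilon_+^2}.
\]
Absorption is only a device in the proof and is not part of the method. Direct calculation gives
\begin{equation}\label{e:Lambda}
\Lambda(\varepsilon)\ge\max\big(k^{1/2},k^{1/4}\varepsilon_+^{-1}\big),\qquad\hbar^2\Lambda(0)^2+\int_0^1\hbar\Lambda(\varepsilon)^2\,d\varepsilon\lesssim H^{-1}+\kappa .
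\end{equation}

\begin{lem}\label{l:dres}
Let $\sigma_0$ be small enough. For $\varepsilon\in[0,1]$ and $\psi\in L^2(\Omega)$ there is a unique $z=\mathcal R_\varepsilon\psi\in V_h$ with $a_\varepsilon(z,\phi)=(\psi,\phi)$ for all $\phi\in V_h$. It satisfies
\[
\|z\|\lesssim\varepsilon_+^{-1}\|\psi\|,\qquad\tn z\lesssim\Lambda(\varepsilon)\|\psi\| .
\]
\end{lem}

\begin{proof}
Since $V_h$ is finite dimensional, it suffices to prove the bounds for any solution $z$. The form $a^+(v,\phi):=a(v,\phi)+((1+c^{-2})v,\phi)$ is uniformly coercive on $H^1_k(\Omega)$. Let $v\in H^1(\Omega)$ solve
\[
a^+(v,\phi)=\big(\psi+(1+c^{-2}+i\varepsilon)z,\phi\big)\qquad\text{for all }\phi\in H^1(\Omega).
\]
Then $v\in\mathcal D$, and $z$ is the Galerkin approximation of $v$ for the form $a^+$. By \eqref{e:H2}, $\|v\|_{H^2_k}\lesssim\|\psi\|+\|z\|$. The adjoint problem has the same regularity, by complex conjugation. C\'ea's lemma and the Aubin--Nitsche argument therefore give
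\begin{equation}\label{e:cea}
\|v-z\|+kh\|v-z\|_{H^1_k}\lesssim(kh)^2\big(\|\psi\|+\|z\|\big),\qquad\text{where }(kh)^2\le\sigma_0\hbar .
\end{equation}
Moreover $Pv=\psi+i\varepsilon z+(1+c^{-2})(z-v)$. Combining this with \eqref{e:res} and \eqref{e:cea} yields
\[
\|z\|\lesssim\hbar^{-1}\|\psi\|+(\varepsilon\hbar^{-1}+\sigma_0)\|z\| .
\]
This proves the first bound when $\sigma_0$ and $\varepsilon/\hbar$ are below a fixed small constant. For larger $\varepsilon$, the imaginary part of $a_\varepsilon(z,z)=(\psi,z)$ gives $\varepsilon\|z\|\le\|\psi\|$.

It follows that $\|v\|\lesssim\varepsilon_+^{-1}\|\psi\|$ and $\|Pv\|\lesssim\|\psi\|$. Integration by parts gives
\[
a(v,\phi^\perp)=(Pv,\phi^\perp)+\hbar\int_\Sigma\hbar\partial_\nu v\,\overline{[\phi]} .
\]
By Lemma \ref{l:restr} and \eqref{e:oswald}, $\tn v\lesssim(\Lambda(\varepsilon)+kh^{1/2})\|\psi\|$. By \eqref{e:crude} and \eqref{e:cea}, $\tn{v-z}\lesssim kh^{1/2}\varepsilon_+^{-1}\|\psi\|$. Since $kh^{1/2}\le k^{1/4}$, the second bound follows from \eqref{e:Lambda}.
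\end{proof}

\subsection{The discrete transmission problem}

\begin{lem}\label{l:dtrans}
Let $w\in W_h$ and $\beta\in L^2(\Sigma)$ satisfy $a(w,\phi)=\hbar\int_\Sigma\beta\overline\phi$ for all $\phi\in V_h$. With $J_h^2:=\|[w]\|_\Sigma^2+\|\beta\|_\Sigma^2$,
\[
\|w\|\lesssim n_h^{1/2}J_h,\qquad\tn w\lesssim n_hJ_h .
\]
\end{lem}

\begin{proof}
Let $w^\varepsilon:=w+i\varepsilon\mathcal R_\varepsilon w$. Then $w^0=w$, $w^\varepsilon-w^\perp\in V_h$, and
\begin{equation}\label{e:weps}
a_\varepsilon(w^\varepsilon,\phi)=\hbar\int_\Sigma\beta\overline\phi\qquad\text{for all }\phi\in V_h .
\end{equation}
We first bound $\|w^\varepsilon\|$ by duality. Let $z:=\mathcal R_\varepsilon\overline{w^\varepsilon}$, and test its equation with $\overline{w^\varepsilon-w^\perp}$. Using the symmetry $a_\varepsilon(z,\overline{w^\varepsilon})=a_\varepsilon(w^\varepsilon,\overline z)$ and \eqref{e:weps}, we find
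\[
\|w^\varepsilon\|^2=\hbar\int_\Sigma\beta z-a_\varepsilon\big(z,\overline{w^\perp}\big)+(w^\perp,w^\varepsilon)
\lesssim\hbar J_h\tn z+h^{1/2}J_h\big(\varepsilon\|z\|+\|w^\varepsilon\|\big).
\]
Since $h^{1/2}\le\hbar^{1/2}\le\hbar\Lambda(\varepsilon)$, Lemma \ref{l:dres} gives
\begin{equation}\label{e:wL2}
\|w^\varepsilon\|\lesssim\hbar\Lambda(\varepsilon)J_h .
\end{equation}
With $\varepsilon=0$ and \eqref{e:Lambda}, this is the first bound.

At $\varepsilon=1$ we have $|a_1(\phi,\phi)|\gtrsim\|\phi\|_{H^1_k}^2$. Testing \eqref{e:weps} with $w^1-w^\perp$ gives
\[
\|w^1\|_{H^1_k}\lesssim\hbar^{1/2}\|\beta\|_\Sigma+\|w^\perp\|_{H^1_k}\lesssim\hbar h^{-1/2}J_h .
\]
Thus $\tn{w^1}\lesssim(kh)^{-1}J_h$ by \eqref{e:crude}.

Differentiating \eqref{e:weps} shows that $\partial_\varepsilon w^\varepsilon=i\mathcal R_\varepsilon w^\varepsilon$. By Lemma \ref{l:dres} and \eqref{e:wL2}, $\tn{\partial_\varepsilon w^\varepsilon}\lesssim\hbar\Lambda(\varepsilon)^2J_h$. Integrating over $[0,1]$ and using \eqref{e:Lambda} gives the second bound.
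\end{proof}

\subsection{Proof of Theorem \ref{t:fem}}

\subsubsection*{The local problems}
The Galerkin problem is uniquely solvable by Lemma \ref{l:dres}. Suppose that $w$ solves \eqref{e:dlocal} with $L=0$ and $g=0$. Taking $\phi=w$ and the imaginary part shows that $w_j=0$ on $\partial\Omega_j$ for every $j$. Then $w\in V_h$ and $a(w,\phi)=0$ for all $\phi\in V_h$, so $w=0$. Hence \eqref{e:dlocal} is uniquely solvable.

For a solution $w$ of \eqref{e:dlocal}, define the fluxes $\lambda_j:=i(w_j-g_j)$, so that $g_j=w_j+i\lambda_j$. Let $\beta:=\lambda_j+\lambda_\ell$ on $\Gamma_{j\ell}$. Then
\begin{equation}\label{e:conf}
a(w,\phi)=L(\phi)+\hbar\int_\Sigma\beta\overline\phi\qquad\text{for all }\phi\in V_h,
\end{equation}
and
\begin{equation}\label{e:dres}
(g-T_hg-b_h)_j=w_j-w_\ell+i\beta\quad\text{on }\Gamma_{j\ell}.
\end{equation}
The $\cG$-norm of \eqref{e:dres} is $\sqrt2J_h$.

\subsubsection*{Recovering interface data}
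Conversely, let $w\in W_h$ satisfy \eqref{e:conf}, where $\beta$ is a finite-element trace on each face. Let $\{\phi\}$ denote the mean of the two traces of $\phi$ on $\Sigma$. The functional
\[
\phi\mapsto a(w,\phi)-L(\phi)-\hbar\int_\Sigma\beta\overline{\{\phi\}}
\]
on $W_h$ vanishes on $V_h$, which is the kernel of $\phi\mapsto[\phi]$. It therefore equals $\hbar\int_\Sigma\mu\overline{[\phi]}$ for some $\mu=[\phi_0]$ with $\phi_0\in W_h$. On $\Gamma_{j\ell}$, $j<\ell$, set
\begin{equation}\label{e:recover}
g_j':=w_j+i(\beta/2+\mu),\qquad g'_\ell:=w_\ell+i(\beta/2-\mu).
\end{equation}
Then $g'\in\cG_h$, and $w$ solves \eqref{e:dlocal} with data $g'$ and with the same $\beta$. If $L=0$, evaluating the functional at $\phi_0^\perp$ and using \eqref{e:oswald} gives
\begin{equation}\label{e:mu}
\|\mu\|_\Sigma\lesssim\tn w+\|\beta\|_\Sigma .
\end{equation}

\subsubsection*{Part (1)}
Apply \eqref{e:recover} with $w=u_h$ and $\beta=0$. By \eqref{e:dres}, this gives a solution $g_h^*$ of the interface system, and its local solution is $u_h$.

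Now let $e\in\cG_h$, and let $w$ solve \eqref{e:dlocal} with $L=0$ and data $e$. Then $\|(I-T_h)e\|=\sqrt2J_h$. Let $e'$ be given by \eqref{e:recover}. By \eqref{e:dres}, \eqref{e:mu} and Lemma \ref{l:dtrans},
\begin{equation}\label{e:preim}
(I-T_h)e'=(I-T_h)e,\qquad\|e'\|\le C_2n_h\|(I-T_h)e\| .
\end{equation}
Since $e-e'\in\ker(I-T_h)$, this proves Part (1).

\subsubsection*{Part (2)}
For the same $w$, we have $a(w,w)=\hbar\int_\Sigma(\beta\overline{\{w\}}+\mu\overline{[w]})$, and so $|a(w,w)|\lesssim n_hJ_h^2$. Together with Lemma \ref{l:dtrans}, this gives
\[
\|w\|_{H^1_k}\lesssim n_h^{1/2}\|(I-T_h)e\| .
\]
Taking $e$ to be the difference between $g_h^*$ and the $n$th GMRES iterate proves the error bound.

Finally, let $m:=\lceil4C_2n_h\rceil$ and $q(t):=m^{-1}(1+t+\dots+t^{m-1})$. If $r$ lies in the range of $I-T_h$, write $r=(I-T_h)e'$ with $e'$ as in \eqref{e:preim}. Then $q(T_h)r=m^{-1}(e'-T_h^me')$, and this vector again lies in the range.

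The operator $T_h$ is a contraction. Indeed, when $L=0$, the imaginary part of \eqref{e:dlocal} with $\phi=w$ gives
\[
\|e\|^2-\|T_he\|^2=-4\operatorname{Im}\sum_j\int_{\Gamma_j}\lambda_j\overline{w_j}=4\|w\|^2_{L^2(\partial\Omega)} .
\]
Hence $\|q(T_h)r\|\le2m^{-1}\|e'\|\le\|r\|/2$.

The initial residual $r^0$ lies in the range, because the system is solvable. GMRES minimises $\|\pi(T_h)r^0\|$ over polynomials $\pi$ of degree at most $n$ with $\pi(1)=1$. Choosing $\pi=q^{\lfloor n/m\rfloor}$ gives $\|r^n\|\le2^{-\lfloor n/m\rfloor}\|r^0\|$. \qed

\section{The wellposedness results, i.e., proof of Lemma \ref{l:basic}}\label{s:wp}

The impedance problem on a bounded Lipschitz domain is Fredholm of index zero. A solution with zero data has zero Cauchy data, by the imaginary part of Green's identity. Its extension by zero then solves $Pv=0$ on $\R^d$, and so vanishes by unique continuation. This proves unique solvability.

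Let $D$ be a bounded Lipschitz domain, and let $v\in H^1(D)$ with $\Delta v\in L^2(D)$. Then $\partial_\nu v\in L^2(\partial D)$ if and only if $v\in H^{3/2}(D)$; see \cite{JK95} and \cite[\S2.2]{GGGLS22}. Applying this first on $\Omega$ and then on each $\Omega_j$ shows that $g^*\in\cG$.

Up to null sets, $\Gamma_j$ is the disjoint union of the $\Gamma_{j\ell}$, and the two normals on $\Gamma_{j\ell}$ are opposite. Since $u$ has no jumps, $\gin(u|_{\Omega_j})=\gout(u|_{\Omega_\ell})$ on $\Gamma_{j\ell}$. Thus $g^*$ is a fixed point of the iteration, and the formulas for the errors follow by linearity.

For $w=Ee$, Green's identity gives $\operatorname{Im}\int_{\partial\Omega_j}\partial_\nu w_j\,\overline{w_j}=0$. Therefore
\[
\int_{\partial\Omega_j}|\gin w_j|^2=\int_{\partial\Omega_j}|\gout w_j|^2=\int_{\partial\Omega_j}\big(|w_j|^2+|\hbar\partial_\nu w_j|^2\big).
\]
Summing over $j$ and using $\gin w=0$ on $\partial\Omega$ gives the first part of \eqref{e:iso}. On $\Gamma_{j\ell}$, the two components of $(I-T)e$ are $\pm[w]+i[\hbar\partial_\nu w]$, and the parallelogram law gives the second part. \qed

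\end{document}
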